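\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Bak--Sneppen Model Has No Fitness Threshold\\ on Heavy-Tailed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the evolution model of Bak and Sneppen (1993), the least fit vertex of a graph and its neighbors repeatedly receive new random fitnesses. The best known feature of the model is that it builds a gap: on large lattices, almost all fitnesses end up above a positive threshold.

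For random graphs with power-law degrees, simulations and rate equations have led to the prediction that this threshold vanishes when the exponent $\tau$ is below $3$ and is positive when $\tau>3$; see Lee and Kim (2005) and Masuda, Goh and Kahng (2005).

We show that the second half of this prediction is false, and we find the correct criterion. On supercritical Galton--Watson trees, and on configuration models with minimum degree three and finite mean degree, the threshold is positive if and only if the degree law has a finite exponential moment. For power laws with any $\tau>2$, the threshold on $n$ vertices is $n^{-1/(2(\tau-1))}$ up to logarithmic factors. The structures in the proof resemble the hierarchical stars that He, Dhara and Mukherjee introduced for the SIRS epidemic.
\end{abstract}

\section{Introduction}
Thresholds for dynamics on networks are often predicted by mean-field calculations, in which the network enters only through the first two moments of its degrees. Such calculations miss small exceptional subgraphs that keep activity alive. This is by now well understood for epidemics. Here we study it for a process in which the active vertex is chosen by a global minimum rule.

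\paragraph{Extremal dynamics.}
In the Bak--Sneppen model \cite{BS}, each vertex carries a fitness in $[0,1]$. At every step, the vertex of smallest fitness and all of its neighbors receive new independent uniform fitnesses. On a long cycle, simulations show the fitnesses settling into the uniform law on $[x_c,1]$, with $x_c\approx 0.667$. Activity comes in \emph{avalanches}, the periods during which the smallest fitness stays below a given level. The spontaneous appearance of $x_c$ has made the model a standard example of self-organized criticality.

\paragraph{Rigorous literature.}
Meester and Znamenski \cite{MZ03,MZ04} developed the basic tools and studied the stationary law on cycles. Gillett, Meester and Nuyens \cite{GMN} proved that on an infinite transitive graph of degree $\Delta$, the critical level for infinite avalanches lies between $1/(\Delta+1)$ and the site percolation threshold. Popov and Volkov \cite{PV} treat a version with two fitness values on graphs of bounded degree. Bounds of this kind do not decide the question for power laws with $\tau>3$, where the degrees are unbounded and the percolation threshold is positive. We know of no earlier rigorous result on the threshold for these graphs.

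\paragraph{The physics conjecture.}
Moreno and V\'azquez \cite{MV} observed that the threshold vanishes on scale-free networks with $\tau=3$. Lee and Kim \cite{LK} reported that it vanishes for $2<\tau\le3$ and has a positive limit for $\tau>3$. Masuda, Goh and Kahng \cite{MGK} derived the approximation
\begin{equation}\label{eq:mf}
x_c=\frac{1}{1+\E D^2/\E D},
\end{equation}
where $D$ is the degree, and drew the same conclusion. In this picture a finite variance is enough to produce a gap.

\paragraph{Our contribution.}
We prove that there is no gap for any power law, or indeed for any degree law without exponential moments. Conversely, an exponential moment does produce a gap. The dividing line is therefore the one found for the contact process in \cite{HD,BNNS}, following \cite{CD}, although the two dynamics are quite different.

He, Dhara and Mukherjee \cite{HDM} refuted the corresponding prediction for the SIRS epidemic. Their \emph{hierarchical star} is a hub whose leaves are again hubs, each controlled by an estimate that holds whatever the rest of the graph does. Our proof resembles this design in two ways. The first is along the fitness axis. When a leaf of a hub is selected, it may cause the hub to be selected, so it carries a copy of the hub's own avalanche at a lower level. A single star thus unfolds into a hierarchical star of unbounded order. The second is in space. When no single hub is large enough, many hubs of fixed degree together act as the leaves of one very large star.

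For the converse we bound the duration of an avalanche on a tree by an exponential moment of a percolation cluster. The recursion behind this bound, and the treatment of neighborhoods with one cycle, are modeled on the analysis of the contact process in \cite{BNNS}.

\section{Model and Preliminaries}
\subsection{Bak--Sneppen Dynamics}
Let $G=(V,E)$ be a connected, locally finite, simple graph, and let $N[v]$ consist of $v$ and its neighbors. We use fitnesses with the exponential law of mean one. The map
\[
t\mapsto p_t:=1-e^{-t}
\]
turns this into the usual model. At each step the vertex $v$ of smallest fitness \emph{fires}, and every vertex of $N[v]$ is \emph{refreshed}, that is, receives a new independent fitness.

The \emph{$t$-avalanche from $o$} is obtained by setting all fitnesses to $\infty$, firing $o$, and continuing until all fitnesses exceed $t$. Its \emph{duration} $T_t(o)$ is the number of firings, including the first. Its \emph{range} $R_t(o)$ is the set of refreshed vertices, and it \emph{spans} if $R_t(o)=V$. Duration and range increase with $t$. We put $\mu_t(o):=\E T_t(o)$. This is finite when $G$ is finite, because the avalanche ends once all values drawn in $|V|$ consecutive steps exceed $t$.

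Whenever $o$ fires while all other fitnesses exceed $t$, the steps that follow form a $t$-avalanche from $o$, independent of the past. For infinite $G$, the critical level is
\[
t_c(G):=\inf\{t>0:\P(T_t(o)=\infty)>0\}.
\]
It does not depend on $o$. Indeed, for $s<t$ and $u\ne o$, the $t$-avalanche from $o$ has positive probability of firing $u$ with fitness in $(s,t)$, and it then contains an $s$-avalanche from $u$.

\subsection{The Level Construction}\label{ssec:levels}
The tools in this subsection are due to Meester and Znamenski \cite{MZ03,MZ04}. We derive them in the form we need.

A law of the fitnesses is \emph{admissible} with \emph{floors} $(y_v)$ if the fitnesses are $y_v+E_v$, where the $E_v$ are independent standard exponentials, $y_v\in[0,\infty]$, and finitely many floors are finite. The \emph{history} up to step $j$ consists of the locations and values of the first $j$ minima.

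\begin{lemma}\label{lem:floor}
Start from an admissible law. Given the history up to step $j$, the fitnesses after that step are admissible. The floor $Y_v(j)$ is $0$ if $v$ is refreshed at step $j$. Otherwise it is the larger of $Y_v(j-1)$ and the $j$th minimum. The same holds at stopping times.
\end{lemma}
\begin{proof}
Given the location and the value $s$ of the minimum, the other fitnesses are independent and conditioned to exceed $s$. Now use lack of memory and induction.
\end{proof}

We say that $u$ \emph{rings at level $s$} if it fires with a fitness $s$ larger than all earlier minima. In an avalanche we count minima only after the initial firing. A ring starts an independent $s$-avalanche from $u$. Learning that this avalanche has ended raises every floor below $s$ to $s$. This gives the following description.

\begin{lemma}\label{lem:level}
Suppose that all $t$-avalanches on $G$ are almost surely finite, and start from an admissible law. As the level $s$ increases through $(0,t]$, a vertex rings at rate one if it has been refreshed or its initial floor is at most $s$. Other vertices do not ring. In particular:
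\begin{enumerate}[\normalfont(i)]
\item Suppose that the vertices of a finite set $U$ ring at rate one from level $s$ on, as is the case in the avalanche from $o$ when $U\subseteq R_s(o)$. Given the past at level $s$, the probability that no ring of $U$ in $(s,t]$ starts an avalanche with a prescribed property is
\[
\exp\Big(-\int_s^t\sum_{u\in U}\P(\text{the $\sigma$-avalanche from $u$ has the property})\,d\sigma\Big).
\]
\item If $G$ is finite, then
\begin{equation}\label{eq:mean}
\mu_t(o)=1+\int_0^t\sum_{u}\P(u\in R_s(o))\,\mu_s(u)\,ds .
\end{equation}
From any admissible law, the mean number of steps until all fitnesses exceed $t$ is at most $t\sum_u\mu_t(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rates follow from the preceding paragraph and lack of memory. The rings of $U$, marked with their avalanches, have a deterministic intensity and so form a Poisson process. This gives (i). For (ii), add up the durations of the avalanches started by rings.
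\end{proof}

Now let $G$ be finite and $s>0$. Cut the sequence of steps at every moment when all fitnesses exceed $s$. Apart from the first, the resulting \emph{$s$-pieces} are $s$-avalanches from the vertices at which they start, and each spans with probability bounded below. After a spanning piece, the fitnesses are admissible with all floors equal to $s$. Hence the ends of spanning pieces cut the history into i.i.d.\ \emph{$s$-cycles} of finite mean length. The floor vector $Y=(Y_v)$ therefore has a time-averaged limit law $\pi$, given for every $s$ by
\begin{equation}\label{eq:pi}
\pi(B)=\frac{\E[\text{number of steps of an $s$-cycle after which }Y\in B]}{\E[\text{length of an $s$-cycle}]} .
\end{equation}
A spanning piece occurs from every initial configuration. By Lemma~\ref{lem:floor}, the fitnesses thus have a unique stationary law, namely that of
\begin{equation}\label{eq:stat}
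(Y_v+E_v)_{v\in V},\qquad Y\sim\pi\text{ independent of }(E_v).
\end{equation}
So $Y_v$ is the threshold that the dynamics has built at $v$.

We use one further device. To \emph{silence} a set of vertices is to run the dynamics in which they are refreshed as usual but never selected. The values they receive have no effect on the silenced run. The true run agrees with the silenced one until a silenced vertex fires in the true run.

\subsection{Random Graphs}
Call a nonnegative random variable $X$ \emph{heavy-tailed} if $\E e^{cX}=\infty$ for all $c>0$. In that case,
\begin{equation}\label{eq:heavy}
\text{for every $\beta>0$ there are arbitrarily large $K$ with }\P(X\ge K)\ge e^{-\beta K}.
\end{equation}

Let $D$ be an integer random variable with $D\ge3$ and $\E D<\infty$. Give the vertices $1,\dots,n$ independent numbers $d_v$ of half-edges with the law of $D$, adding one half-edge to vertex $n$ if the total is odd. Write $m$ for the resulting total, and match the half-edges uniformly. We let $G_n$ be the simple graph obtained by erasing loops and merging parallel edges. ``With high probability'' (whp) refers to the choice of $G_n$ as $n\to\infty$. The graph $G_n$ is whp connected, by Lemma~\ref{lem:exp}.

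\subsection{Main Results}
We begin with infinite trees.

\begin{theorem}\label{thm:gw}
Let $\mathcal T$ be a Galton--Watson tree whose offspring variable $\xi$ satisfies $1<\E\xi\le\infty$.
\begin{enumerate}[\normalfont(i)]
\item If $\xi$ is heavy-tailed, then $t_c(\mathcal T)=0$ almost surely on the event that $\mathcal T$ is infinite.
\item Otherwise there is $t_0>0$ such that the $t_0$-avalanche from the root has mean duration at most $3$, averaged over $\mathcal T$. In particular $t_c(\mathcal T)\ge t_0$ almost surely.
\end{enumerate}
\end{theorem}

The same criterion governs the stationary state on finite graphs.

\begin{theorem}\label{thm:cm}
Consider the Bak--Sneppen model on $G_n$.
\begin{enumerate}[\normalfont(i)]
\item If $D$ is heavy-tailed, then for every $t>0$ there is $c>0$ such that whp
\[
\pi\big(\max_vY_v>t\big)\le e^{-cn}\qquad\text{and}\qquad\min_v\mu_t(v)\ge e^{cn}.
\]
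\item Otherwise there is $t_0>0$ such that whp
\[
\E_\pi|\{v:Y_v\le t_0\}|\le n^{9/10}\qquad\text{and}\qquad\max_v\mu_{t_0}(v)\le 2n^2.
\]
\end{enumerate}
\end{theorem}

For power laws we can say how fast the threshold vanishes.

\begin{theorem}\label{thm:pl}
Let $\P(D=k)=C_\tau k^{-\tau}$ for $k\ge3$, where $\tau>2$, and put $t_n:=n^{-1/(2(\tau-1))}$. There is $C=C(\tau)$ such that whp
\[
\pi\big(\max_vY_v>t_n\log^Cn\big)\le\frac1n\qquad\text{and}\qquad
\E_\pi|\{v:Y_v\le t_n\log^{-C}n\}|=o(n).
\]
\end{theorem}

\begin{remark}
Return to uniform fitnesses and use \eqref{eq:stat}. In case (i) of Theorem~\ref{thm:cm}, the stationary empirical distribution of the fitnesses converges to the uniform law on all of $[0,1]$. In case (ii), the fraction of fitnesses below $p_{t_0}$ tends to zero. For $\tau>3$ the prediction \eqref{eq:mf} is a positive constant, whereas the true threshold decays like a power of $n$. The power is small, which may explain why simulations suggested a positive limit.
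\end{remark}

\begin{remark}
Lemma~\ref{lem:path} and Proposition~\ref{prop:global} also show that the gap closes along any sequence of finite connected graphs whose maximum degree is much larger than $\operatorname{diam}(G)+\log|V|$. When $D$ has an exponential moment, we prove that a gap exists but do not determine its width.
\end{remark}

\subsection{Proof Outline}
\paragraph{STEP 1: Amplification by a star.}
An avalanche follows a given path of length $r$ with probability at least $p_t^r$. A hub of degree $K$ multiplies the odds of this event by a factor exponential in $K$, because each leaf can restart the hub. Section~\ref{subsec:star} proves this for any \emph{reservoir}, a set in which every member is likely to refresh all the others.

\paragraph{STEP 2: Reservoirs of hubs.}
By Step 1, a hub reaches vertices at distance proportional to its degree. Section~\ref{sec:hier} shows that hubs strung together at such distances form a reservoir of their own, however many there are. It also shows that a large reservoir closes the gap on the whole graph.

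\paragraph{STEP 3: Short avalanches.}
Section~\ref{sec:short} gives two upper bounds on avalanches. One uses percolation on trees, and the other uses the spectral radius.

\paragraph{STEP 4: The random graphs.}
Section~\ref{sec:graph} finds the required structures in $G_n$, and Section~\ref{sec:proof} completes the proofs.

\section{Analysis for Stars}\label{subsec:star}
In this section and the next, all avalanches at the levels considered are assumed to be almost surely finite. This is automatic on finite graphs.

\begin{definition}
Let $\theta\in(0,1]$. A finite nonempty set $U\subseteq V$ is an \emph{$(s,\theta)$-reservoir} if $\P(U\subseteq R_s(u))\ge\theta$ for every $u\in U$.
\end{definition}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:amp}
Let $U$ be an $(s,\theta)$-reservoir, and let $x$ be within distance $r$ of every vertex of $U$. Let $o\in V$ and $\delta>0$. Given the $s$-avalanche from $o$, on the event $U\subseteq R_s(o)$, the probability that $x\notin R_{s+\delta}(o)$ is at most
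\[
p_s^{-r}\exp(-\theta|U|\delta/2).
\]
\end{proposition}

We first need a bound for a single path. It is a one-path form of the comparison with percolation in \cite{GMN}, and it does not depend on the degrees along the path.

\begin{lemma}\label{lem:path}
A vertex $x$ fires in the $t$-avalanche from $o$ with probability at least $p_t^{\dist(o,x)}$. In particular, the neighbors of any vertex form a $(t,p_t)$-reservoir.
\end{lemma}
\begin{proof}
Suppose that $w$ is refreshed at some stopping time within the avalanche, and silence $w$ from then on. If the silenced run never ends, the true run must depart from it, so $w$ fires. If it ends, the last value received by $w$ is a standard exponential independent of the silenced run. When this value is at most $t$, the true avalanche cannot end before $w$ fires. So $w$ fires later in the avalanche with conditional probability at least $p_t$. Apply this successively along a shortest path.

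For the last claim, an avalanche from a neighbor of $h$ fires $h$ with probability at least $p_t$, and this refreshes all neighbors of $h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:amp}]
For $\sigma\ge s$ put
\[
y(\sigma):=\int_s^\sigma\sum_{u\in U}\P(x\in R_{\sigma'}(u))\,d\sigma'.
\]
By Lemma~\ref{lem:level}(i), an avalanche whose range contains $U$ at level $s$ misses $x$ at level $\sigma$ with conditional probability at most $e^{-y(\sigma)}$. This applies to the avalanche from $o$. It also applies to the avalanches from the members of $U$, and this is what creates the hierarchy. For $u\in U$ we get
\[
\P(x\in R_\sigma(u))\ge\theta\big(1-e^{-y(\sigma)}\big).
\]
By Lemma~\ref{lem:path}, the same probability is at least $p_s^r$. Average the two bounds and sum over $u$. The function $z:=e^y-1$ then satisfies
\[
z'\ge\tfrac12|U|\,(p_s^r+\theta z)\ge\tfrac12\theta|U|\,(p_s^r+z)
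\]
almost everywhere, with $z(s)=0$. Hence
$e^{y(s+\delta)}\ge p_s^r+z(s+\delta)\ge p_s^r\,e^{\theta|U|\delta/2}$.
\end{proof}

The avalanche from a vertex $h$ refreshes all its neighbors at once. Taking these as $U$ and $\delta=s$, we obtain
\begin{equation}\label{eq:hub}
\P(x\notin R_{2s}(h))\le p_s^{-\dist(h,x)-1}\exp\big(-s\,p_s\deg(h)/2\big).
\end{equation}

\section{Hierarchical Reservoirs and the Absence of a Gap}\label{sec:hier}
A heavy-tailed law may have long gaps in its support, so we cannot rely on finding one very large hub. We therefore build a reservoir whose members are hubs of a fixed degree.

\begin{definition}
A \emph{$(K,r)$-chain} is a family $(h_i)_{i\in I}$ of distinct vertices of degree at least $K$, indexed by a finite or infinite interval of integers, in which consecutive vertices are at distance at most $r$.
\end{definition}

\begin{proposition}\label{prop:chain}
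For every $s>0$ there are $\eta>0$ and $K_0$, depending only on $s$, with the following property. If $K\ge K_0$ and $(h_i)_{i\in I}$ is a $(K,\eta K)$-chain, then
\[
\P\big(h_i\in R_{3s}(h_j)\text{ for all }i\in I\big)\ge\tfrac12\qquad\text{for every }j\in I.
\]
\end{proposition}
\begin{proof}
Define
\[
a(k,\sigma):=\inf_{j\in I}\P\big(h_i\in R_\sigma(h_j)\text{ for all $i\in I$ with }|i-j|\le k\big).
\]
We claim that if $a(k,\sigma)\ge1/2$, then
\begin{equation}\label{eq:renorm}
a\big(k+\lfloor k/2\rfloor,\ \sigma+k^{-1/2}\big)\ge a(k,\sigma)-2e^{-\sqrt k/4}.
\end{equation}
Suppose that $R_\sigma(h_j)$ contains all hubs with $|i-j|\le k$. If $j+k\notin I$, nothing more is needed to the right of $j$. Otherwise consider the hubs with $j+\lfloor k/2\rfloor\le i\le j+k$, of which there are at least $k/2$. A ring of any of them above level $\sigma$ covers, with probability at least $1/2$, all hubs with index from $j+k$ to $j+k+\lfloor k/2\rfloor$. By Lemma~\ref{lem:level}(i), no such ring occurs in $(\sigma,\sigma+k^{-1/2}]$ with probability at most $e^{-\sqrt k/4}$. The left side is symmetric, which proves \eqref{eq:renorm}.

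Let $k_{l+1}=k_l+\lfloor k_l/2\rfloor$, with $k_0$ so large that
\[
\sum_lk_l^{-1/2}\le s\qquad\text{and}\qquad\sum_l2e^{-\sqrt{k_l}/4}\le\tfrac14.
\]
Put $\eta:=sp_s/(4k_0\log(1/p_s))$. By \eqref{eq:hub},
\[
1-a(k_0,2s)\le2k_0\,p_s^{-1}e^{-sp_sK/4},
\]
which is at most $1/4$ for large $K$. Iterating \eqref{eq:renorm} gives $a(k_l,3s)\ge1/2$ for every $l$. Let $l\to\infty$.
\end{proof}

A finite chain is thus a $(3s,1/2)$-reservoir, and Proposition~\ref{prop:amp} applies again with hubs in the role of leaves. The next result turns this into a statement about the stationary law.

\begin{proposition}\label{prop:global}
Let $G$ have $n$ vertices and diameter $r$, and let $U$ be an $(s,\theta)$-reservoir with $s\le1$. Suppose that
\[
\Gamma:=\theta|U|s\ \ge\ 4\log\big(4n^2p_s^{-r}\big).
\]
Then $\pi(\max_vY_v>4s)\le e^{-\Gamma/4}$ and $\min_v\mu_{4s}(v)\ge e^{3\Gamma/4}$.
\end{proposition}
\begin{proof}
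By Proposition~\ref{prop:amp} and a union bound, every $u\in U$ satisfies
\begin{equation}\label{eq:span}
\P(R_{2s}(u)=V)\ge\theta\big(1-np_s^{-r}e^{-\Gamma/2}\big)\ge\theta/2 .
\end{equation}
Fix $u\in U$. From any $v$, the $2s$-avalanche refreshes $u$ with probability at least $p_s^r$. After that, $u$ starts a spanning avalanche at a level in $(2s,3s]$ with probability at least $1-e^{-\theta s/2}\ge\theta s/4$. Since $\theta s=\Gamma/|U|\ge1/n$,
\begin{equation}\label{eq:rho}
\rho:=\min_v\P(R_{3s}(v)=V)\ge\frac{p_s^r}{4n}.
\end{equation}

Consider a $3s$-cycle. It starts with all floors equal to $3s$. A floor can exceed $4s$ only after a minimum larger than $4s$ has been selected within the cycle. Let $B$ be the event that such a minimum is selected. Each ring of $U$ at a level in $(3s,4s]$ begins a $3s$-piece, and if that piece spans, the cycle ends. By \eqref{eq:span} and Lemma~\ref{lem:level}(i), $\P(B)\le e^{-\Gamma/2}$.

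Let $\mu^*:=\max_v\mu_{3s}(v)$. A minimum larger than $4s$ is the first step of a piece. Each piece has conditional mean length at most $\mu^*$ and ends the cycle with conditional probability at least $\rho$. So from that step on, the cycle has mean length at most $\mu^*/\rho$. On the other hand, the first piece of a cycle starts at a uniform vertex, so the mean cycle length is at least $\mu^*/n$. By \eqref{eq:pi} and \eqref{eq:rho},
\[
\pi\big(\max_vY_v>4s\big)\le\frac n\rho\,e^{-\Gamma/2}\le4n^2p_s^{-r}e^{-\Gamma/2}\le e^{-\Gamma/4}.
\]

For the durations, let $M(\sigma):=\sum_{u\in U}\mu_\sigma(u)$. By \eqref{eq:mean}, $M'\ge\theta|U|M$ almost everywhere above level $s$, so $M(2s)\ge|U|e^\Gamma$. Applying \eqref{eq:mean} on $(3s,4s]$ now gives
\[
\mu_{4s}(v)\ge s\rho M(2s)\ge\rho e^\Gamma\ge e^{3\Gamma/4}.\qedhere
\]
\end{proof}

\section{Short Avalanches}\label{sec:short}
We first note that small avalanches imply a gap. For $b\ge0$, let $L_b(o)$ be the mean number of steps of the $t$-avalanche from $o$ after which more than $b$ vertices have been refreshed in total.

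\begin{lemma}\label{lem:gap}
If $G$ has $n$ vertices, then $\E_\pi|\{v:Y_v\le t\}|\le b+n\max_oL_b(o)$.
\end{lemma}
\begin{proof}
A $t$-piece begins with a minimum larger than $t$. So a vertex that has not yet been refreshed in the current piece has floor larger than $t$. At most $b$ floors are therefore at most $t$, except at the steps counted by $L_b$. Every piece has at least one step, so these exceptional steps make up a long-run fraction at most $\max_oL_b(o)$.
\end{proof}

\subsection{A Percolation Bound on Trees}
To allow for a cycle near the origin, we work with a tree whose root is a set of vertices.

\begin{proposition}\label{prop:tree}
Let $G$ be finite, and let $S\ni o$ be a connected set whose contraction turns $G$ into a tree without parallel edges. Put $p=p_t$, and declare the vertices outside $S$ open independently with probability $p$. Let $\cC$ consist of $S$ and the vertices joined to it by open paths. In the $t$-avalanche from $o$, the mean number of firings in $S$ is at most $\E(1-p)^{-|\cC|}$, and the mean number of firings of $x\notin S$ is at most
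\[
\E\big[\mathbf 1\{x\in\cC\}(1-p)^{-|\cC|}\big].
\]
In particular, $\mu_t(o)\le\E\big[|\cC|(1-p)^{-|\cC|}\big]$.
\end{proposition}

Call $S$ and the singletons outside $S$ \emph{blocks}. They are the nodes of a tree, and adjacent blocks are joined by exactly one edge. A \emph{branch} is a subtree $B$ of this tree with a chosen root block $b$. If $B_1,B_2,\dots$ are the components of $B-b$, rooted at the neighbors of $b$, define recursively
\begin{equation}\label{eq:Z}
Z(B):=(1-p)^{-|b|}\prod_i\big(1-p+pZ(B_i)\big).
\end{equation}

\begin{lemma}\label{lem:Z}
Run the dynamics on the subgraph induced by a branch $B$, from any admissible law, until all fitnesses exceed $t$. Let $N$ be the number of firings in the root block $b$. Then
\[
\E N\le Z(B)-1\qquad\text{and}\qquad\E(1-p)^N\ge\frac1{1-p+pZ(B)}.
\]
\end{lemma}
\begin{proof}
It suffices to show that $\P(N=0)\ge1/Z(B)$ for every admissible law. Indeed, by Lemma~\ref{lem:floor} this bound applies again after each firing in $b$. Hence $\P(N\ge k)\le(1-1/Z(B))^k$, and both claims follow by comparison with a geometric variable.

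We use induction on the number of blocks. Silence $b$, and give each $B_i$ its own supply of new values. Each $B_i$ then runs its own dynamics until all its fitnesses exceed $t$. The minimum rule only decides how these runs are interleaved. So the numbers $N_i$ of firings in the root blocks of the $B_i$ are independent.

The block $b$ has $|b|$ initial values and receives at most $\sum_iN_i$ new ones. These values are independent of each other and of the silenced run, and each exceeds $t$ with probability at least $1-p$. If they all do, then $N=0$. By induction,
\[
\P(N=0)\ge(1-p)^{|b|}\prod_i\E(1-p)^{N_i}\ge1/Z(B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $S=b_0,b_1,\dots,b_k$ be the path of blocks to the block in question. For $j<k$, let $B^j$ be the component of $b_j$ after the edge to $b_{j+1}$ is deleted, and let $B^k$ be the whole tree. Root $B^j$ at $b_j$, and put $Z_j:=Z(B^j)$.

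Until $b_{j+1}$ fires, all firings occur in $B^j$. Moreover, $b_{j+1}$ is not refreshed before $b_j$ fires. Condition on the history up to the first firing in $b_j$, and silence $b_{j+1}$. It receives at most $1+N$ values, with $N$ as in Lemma~\ref{lem:Z} for $B^j$. So it fires with conditional probability at most
\[
1-\frac{1-p}{1-p+pZ_j}=\frac{pZ_j}{1-p+pZ_j}.
\]
Given that $b_k$ fires at all, it fires at most $Z_k$ times on average, again by Lemma~\ref{lem:Z}. The mean number of firings in $b_k$ is therefore at most
\[
Z_k\prod_{j<k}\frac{pZ_j}{1-p+pZ_j}
=p^kZ_0\prod_{j=1}^k\frac{Z_j}{1-p+pZ_{j-1}}
=p^k(1-p)^{-|S|-k}\prod_{B'}\big(1-p+pZ(B')\big).
\]
The last equality is \eqref{eq:Z}, and $B'$ ranges over the branches hanging off the path.

The recursion \eqref{eq:Z} also shows that $Z(B')$ is the mean of $(1-p)^{-|\cC'|}$, where $\cC'$ is the open cluster of the root of $B'$ within $B'$, given that this root is open. Hence the right side equals $\E[\mathbf 1\{b_k\subseteq\cC\}(1-p)^{-|\cC|}]$.
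\end{proof}

\subsection{A Spectral Bound}
The next result is an analogue of the spectral condition for epidemics in \cite{GMT}.

\begin{proposition}\label{prop:spec}
Let $G$ have $n\ge6$ vertices and maximum degree $\Delta$, and let its adjacency matrix $A$ have spectral radius $\Lambda$. If $p_t\le1/(4(\Lambda+1))$, then
\[
\E_\pi|\{v:Y_v\le t\}|\le10\sqrt{(\Delta+1)n}\,\log n .
\]
\end{proposition}
\begin{proof}
Put $p=p_t$, $Q=I+A$ and $x:=\sum_{k\ge0}(2p)^kQ^{k+1}\mathbf 1$. Then $x_v-2p(Qx)_v=\deg(v)+1$. By Cauchy--Schwarz,
\[
x_v\le\sum_k(2p)^k\|Qe_v\|_2\,\|Q^k\mathbf 1\|_2\le M:=2\sqrt{(\Delta+1)n}.
\]
Consider the $t$-avalanche from $o$. Let $\Phi_j$ be the sum of $x_u$ over the vertices with fitness at most $t$ after step $j$, with $\Phi_0:=x_o$. Let $W_j$ be the sum of $\deg(v)+1$ over the first $j$ firings, and let $W$ be its final value.

When $v$ fires, $\Phi$ loses at least $x_v$, and it gains each $x_u$ with $u\in N[v]$ independently with probability $p$. Since $1+p(e^y-1)\le e^{2py}$ for $y\in[0,1]$, the process $\exp((\Phi_j+W_j)/M)$ is a supermartingale. Hence $\E e^{W/M}\le e$.

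The variable $W$ bounds both the duration and the size of the range. Taking $b=4M\log n$ and using $W\le2Me^{W/(2M)}$, we get
\[
L_b(o)\le\E[W;W>b]\le2eM/n^2 .
\]
Lemma~\ref{lem:gap} now gives the bound $b+2eM/n\le5M\log n$.
\end{proof}

\section{Structure of the Configuration Model}\label{sec:graph}
Write $\vol(S):=\sum_{v\in S}d_v$. We have $m\ge3n$, and whp $m\le2n\E D$. The expansion property behind the first lemma is known \cite{GMS}, and we include its short proof.

\begin{lemma}\label{lem:exp}
There is $C_0$ such that whp the following holds for all $\varepsilon\in(0,1/2]$: any two sets of volume at least $\varepsilon m$ are within distance $C_0\log(1/\varepsilon)$ of each other. In particular, $G_n$ is whp connected with diameter $O(\log n)$.
\end{lemma}
\begin{proof}
We show that for a small $\gamma>0$, whp every set $S$ of volume $k\le m/2$ has at least $\gamma k$ half-edges matched outside $S$. The volume of a ball around any set then grows by a factor $1+\gamma$ at each step until it exceeds $m/2$, and the lemma follows.

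Condition on the degrees. Let $x=k/m$ and $H(x)=-x\log x-(1-x)\log(1-x)$. For $z\le1$, the number of sets of volume $k$ is at most
\[
z^{-k}\prod_v(1+z^{d_v})\le z^{-k}(1+z^3)^{m/3}.
\]
With $z^3=x/(1-x)$ this equals $e^{mH(x)/3}$.

If the property fails for $S$, then some $2j\ge(1-\gamma)k$ of its half-edges are matched among themselves. There are at most $e^{kH(\gamma)}$ ways to choose them. Each choice has probability
\[
\binom{m/2}{j}\Big/\binom m{2j}\le\binom{m/2}j^{-1}\le\sqrt{8j}\,e^{-(m/2)H(2j/m)}\le2\sqrt k\,e^{-(1-\gamma)mH(x)/2}.
\]
We have $mH(x)\ge k\log(m/k)\ge k\log2$. So for small $\gamma$, the product of the three bounds is at most $2\sqrt k\,(k/m)^{k/7}$. The sum of this over $k\le m/2$ tends to zero by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:hubs}
Let $D$ be heavy-tailed. For all $\eta>0$ and $K_0$, there are $K\ge K_0$ and $c>0$ such that $G_n$ whp contains a $(K,\eta K)$-chain with at least $cn$ vertices.
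\end{lemma}
\begin{proof}
By \eqref{eq:heavy}, we can choose $K\ge K_0$ so that $q:=\P(D\ge K)$ is positive and
\[
C_0\log(4\E D/q)\le\eta K/3.
\]
The empirical degree law of $G_n$ converges in probability to that of $D$ \cite[Chapter 7]{vdH}. So whp there are at least $qn/2$ vertices of degree at least $K$. Call them hubs, and link two hubs if their distance is at most $\eta K/3$.

Suppose that every linked component has fewer than $qn/6$ hubs. Then the components can be divided into two groups, each with at least $qn/6$ hubs. Each group has volume at least $qn/2\ge qm/(4\E D)$. By Lemma~\ref{lem:exp} the groups are linked, a contradiction.

Hence some component has at least $qn/6$ hubs. The vertices of any finite connected graph can be listed so that consecutive ones are at distance at most three \cite{Kar}. Applied to this component, that gives the chain.
\end{proof}

\begin{lemma}\label{lem:light}
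If $D$ is not heavy-tailed, there are $C\ge2$ and $\alpha>0$ such that whp:
\begin{enumerate}[\normalfont(i)]
\item for every $k$, the graph $G_n$ has at most $n^{3/2}C^k$ connected sets of $k$ vertices;
\item no connected subgraph of $G_n$ with $k\le\alpha\log n$ vertices has more than $k$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
For some $c,C_1>0$, whp $\sum_vd_ve^{cd_v}\le C_1n$. In particular $\max_vd_v=O(\log n)$. Condition on such degrees. Since $m\ge3n$, a given set of at most $n$ edges is present with probability at most $\prod_{uv}d_ud_v/n$.

By the weighted Cayley formula, the mean number of spanning trees on a given set $S$ of $k\ge2$ vertices is at most
\[
n^{1-k}\,\vol(S)^{k-2}\prod_{v\in S}d_v\le n^{1-k}(k-2)!\,c^{2-k}\prod_{v\in S}d_ve^{cd_v}.
\]
Summing over $S$, the mean number of subtrees with $k$ vertices is at most $nC_2^k$ for a constant $C_2\ge1$. Markov's inequality and a union bound give (i) with $C=2C_2$.

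Requiring two further edges within the subtree multiplies this mean by at most $(k^2\max_vd_v^2/n)^2$. The sum over $k\le\alpha\log n$ is then $n^{-1+\alpha\log C_2+o(1)}$, which proves (ii) for small $\alpha$.
\end{proof}

\begin{lemma}\label{lem:pl}
For the degree law of Theorem~\ref{thm:pl}, there is $C_3$ such that whp
\[
t_n^{-2}\log^{-2}n\le\Delta\le t_n^{-2}\log n\qquad\text{and}\qquad\Lambda\le t_n^{-1}\log^{C_3}n.
\]
\end{lemma}
\begin{proof}
Whp $d^*:=\max_vd_v$ lies between $t_n^{-2}/\log n$ and $t_n^{-2}\log n$. So $d^*=o(n)$. Reveal one at a time the partners of the half-edges at a vertex attaining $d^*$. This takes at least $d^*/2$ steps. Each partner belongs to a vertex with three half-edges with conditional probability bounded below. So whp $\Delta$ is at least a constant times $d^*$, which gives the first claim.

For powers of two $a\le d^*$, let $V_a:=\{v:a\le d_v<2a\}$. By Markov's inequality, whp $|V_a|\le na^{1-\tau}\log^2n$ for all $a$. Let $\delta_{ab}$ be the largest number of neighbors in $V_b$ of a vertex in $V_a$. Clearly $\delta_{ab}\le\min(d^*,|V_b|)$.

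Each half-edge revealed at a given vertex is matched into $V_b$ with conditional probability at most $2b|V_b|/n$. A Chernoff bound and a union bound therefore give, whp for all $a$ and $b$,
\[
\delta_{ab}\le8|V_b|\min(1,ab/n)+3\log n.
\]
It follows that
\[
\delta_{ab}\delta_{ba}\le64|V_a||V_b|\min(1,ab/n)^2+6d^*\log n\le64\max(1,n^{3-\tau})\log^4n+6d^*\log n.
\]
Since $3-\tau\le1/(\tau-1)$, the right side is $O(t_n^{-2}\log^4n)$. The block of the adjacency matrix indexed by $V_a\times V_b$ has operator norm at most $\sqrt{\delta_{ab}\delta_{ba}}$. There are $O(\log^2n)$ blocks, and summing over them bounds $\Lambda$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm:gw}]
(i) Fix $s>0$, and take $\eta$ and $K_0$ from Proposition~\ref{prop:chain}. Fix $m_0$ with $1<m_0<\E\xi$. By \eqref{eq:heavy}, there is $K\ge K_0$ such that $r:=\lfloor\eta K\rfloor\ge1$ and
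\[
m_0^{r-1}\,\P(\xi\ge K)>1.
\]
Call a vertex with at least $K$ children a hub, and regard the hubs exactly $r$ generations below it as its offspring. This defines a Galton--Watson process of mean larger than one. So with positive probability, $\mathcal T$ contains an infinite line of descent in this process, which is an infinite $(K,\eta K)$-chain.

Having no such line is a property shared by all finite trees and inherited by descendant subtrees. Its probability given survival is therefore $0$ or $1$ \cite[Proposition 5.6]{LP}. Hence the chain exists almost surely on survival.

If all $3s$-avalanches on such a tree were almost surely finite, Proposition~\ref{prop:chain} would give one with infinite range with probability at least $1/2$. This is a contradiction, so $t_c(\mathcal T)\le3s$. Let $s\to0$ along a sequence.

(ii) Let $g(z):=\E z^\xi$, which is finite for some $z>1$. Choose $p=p_{t_0}\in(0,1/4]$ with $2g(1+2p)\le3$. Let $\cC$ be the open cluster of the root in site percolation on $\mathcal T$, with the root declared open. Let $z_k$ be the mean of $2^{|\cC_k|}$, where $\cC_k$ is the part of $\cC$ up to generation $k$. Then $z_0=2$ and $z_{k+1}=2g(1-p+pz_k)$. By induction $z_k\le3$, so $\E2^{|\cC|}\le3$.

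The first $j$ firings of the avalanche from the root depend only on the ball of radius $j$. Apply Proposition~\ref{prop:tree} to this ball with $S=\{o\}$, and let $j\to\infty$. Since $k(4/3)^k\le2^k$ for all $k\ge1$, we obtain $\E T_{t_0}(o)\le\E2^{|\cC|}\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cm}]
(i) By monotonicity in $t$ we may assume $t\le1$. Put $s=t/12$. By Lemma~\ref{lem:hubs} and Proposition~\ref{prop:chain}, $G_n$ whp contains a $(3s,1/2)$-reservoir of size linear in $n$. Apply Proposition~\ref{prop:global} with $3s$ in place of $s$. Its hypothesis holds because $\Gamma$ is linear in $n$ while the diameter is $O(\log n)$.

(ii) Work on the event of Lemma~\ref{lem:light}, with $G_n$ connected and $n$ large. Let $\ell=\lfloor\alpha'\log n\rfloor$, with $\alpha'>0$ so small that
\[
8\ell+1\le\alpha\log n\qquad\text{and}\qquad(4C)^{4\ell+2}\le n^{1/4}.
\]
Then choose $t_0\in(0,1]$, independent of $n$, so small that $p=p_{t_0}$ satisfies $4Cp\le1/2$ and $(4Cp)^\ell\le n^{-7}$.

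Fix a vertex $o$. The ball of radius $2\ell$ around $o$ has at most one edge outside its breadth-first tree. Indeed, two such edges and the tree paths to their endpoints would violate Lemma~\ref{lem:light}(ii). If there is such an edge with both endpoints within distance $\ell$ of $o$, let $S$ be the union of the tree paths from $o$ to these endpoints, and let $B$ be the ball of radius $2\ell$. Otherwise let $S=\{o\}$, and let $B$ be the ball of radius $\ell$. In both cases Proposition~\ref{prop:tree} applies to the graph induced by $B$. Also $|S|\le2\ell+1$, and the outer sphere of $B$ is at distance at least $\ell$ from $S$.

A connected set with $j$ vertices outside $S$ equals $\cC$ with probability at most $p^j$. Using Lemma~\ref{lem:light}(i) and $k(1-p)^{-k}\le4^k$, we get for every $j_0\ge0$
\begin{equation}\label{eq:animals}
\E\big[|\cC|(1-p)^{-|\cC|};\ |\cC\setminus S|\ge j_0\big]\le\sum_{j\ge j_0}n^{3/2}(4C)^{|S|+j}p^j\le n^2(4Cp)^{j_0}.
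\end{equation}

Say that the $t_0$-avalanche from $o$ \emph{escapes} when a vertex of the outer sphere first fires. Up to and including that step, it fires the same vertices as the avalanche on $B$. By Proposition~\ref{prop:tree} and \eqref{eq:animals} with $j_0=0$, this part has mean length at most $n^2$. With $j_0=\ell$, we see that the escape probability is at most $n^{-5}$.

Let $\mu^*:=\max_v\mu_{t_0}(v)<\infty$. By Lemmas~\ref{lem:floor} and~\ref{lem:level}(ii), the mean number of steps after an escape is at most $n\mu^*$. Hence $\mu^*\le n^2+n^{-4}\mu^*$, and so $\mu^*\le2n^2$.

It remains to bound the size of $B$. Each pair of its vertices is joined by a shortest path with at most $4\ell+1$ vertices, and the vertex set of a shortest path determines its endpoints. Lemma~\ref{lem:light}(i) gives
\[
\binom{|B|}2\le n^{3/2}C^{4\ell+2}\le n^{7/4},
\]
so $|B|\le b:=2n^{7/8}$. Before an escape only vertices of $B$ are refreshed, so $L_b(o)\le n^{-5}(1+2n^3)$. Lemma~\ref{lem:gap} now yields $\E_\pi|\{v:Y_v\le t_0\}|\le2n^{7/8}+1\le n^{9/10}$.
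\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pl}]
Work on the events of Lemmas~\ref{lem:exp} and~\ref{lem:pl}, and take $C=\max(3,C_3+1)$. Put $s=\frac14t_n\log^Cn$, and let $U$ be the set of neighbors of a vertex of maximum degree. By Lemma~\ref{lem:path}, $U$ is an $(s,p_s)$-reservoir, and
\[
\Gamma=p_s\,s\,\Delta\ge\tfrac12s^2\Delta\ge\tfrac1{32}\log^4n.
\]
The diameter $r$ is $O(\log n)$, so $\log(4n^2p_s^{-r})=O(\log^2n)$. Proposition~\ref{prop:global} therefore gives the first bound.

For $t=t_n\log^{-C}n$ and large $n$, we have $p_t\le t\le1/(4(\Lambda+1))$. Proposition~\ref{prop:spec} gives the second bound, because $\Delta\le n^{1/(\tau-1)}\log n$ and $\tau>2$.
\end{proof}

\end{document}
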